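\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathbb A}
\newcommand{\LM}{\mathsf{LM}}

\begin{document}
\pagestyle{plain}

\title{Homogeneous equations for Kazhdan--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Kazhdan--Lusztig ideals that are homogeneous in the standard grading, solving a problem of A.~Woo and A.~Yong. The rule is combinatorial, can be checked in polynomial time, and applies to every grading of the variables.
\end{abstract}

\maketitle

\section{Introduction and Results}

Fix a field $\Bbbk$. We identify $w\in\mathfrak S_n$ with the matrix whose $1$'s are in the positions $(i,w(i))$, and we multiply permutations as matrices. Thus $s_aw$ is $w$ with rows $a$ and $a+1$ exchanged, and $ws_a$ is $w$ with those columns exchanged. Write $\ell(w)$ for the length, $\leq$ for Bruhat order and $\lessdot$ for its covering relation. Let $r_{i,j}(w)$ be the rank of the northwest $i\times j$ submatrix of $w$. For $v\in\mathfrak S_n$, let $Z^{(v)}$ be the matrix $v$ with a variable $x_{ij}$ placed in each box of the Rothe diagram
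\[D(v)=\{(i,j): j<v(i),\ i<v^{-1}(j)\}.\]

\begin{definition}[\cite{WY08}]
For $w\leq v$, the \emph{Kazhdan--Lusztig ideal} $I_{v,w}$ is generated by the minors of size $r_{i,j}(w)+1$ in the northwest $i\times j$ submatrix of $Z^{(v)}$, for all $i$ and $j$.
\end{definition}

Turning the matrices upside down gives the conventions of \cite{WY08,WY12}. This reverses Bruhat order and has no effect on homogeneity.

These ideals give local equations for all Schubert varieties in the flag variety. Since $Z^{(v)}$ mixes variables with $1$'s, the ideal $I_{v,w}$ need not be homogeneous in the standard grading. When it is, its variety is its own tangent cone, and the Gr\"obner basis of \cite{WY12} expresses the multiplicity of the Schubert variety as a number of pipe dreams. This led A.~Woo--A.~Yong to the problem of classifying the pairs $(v,w)$ for which $I_{v,w}$ is standard homogeneous \cite[Section~5.1]{WY12}.

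It suffices that $v$ avoid $321$ or that $w$ avoid $132$; see E.~Neye \cite{Neye}. A.~Stelzer--A.~Yong \cite{SY} record the classification as open, and A.~Ganguly--S.~Upadhyay \cite{GU} return to it. We know of no earlier combinatorial condition that is both necessary and sufficient.

\begin{example}[The generating minors do not decide the question]\label{exa:quadric}
We have
\[
I_{4231,1243}=\langle q\rangle,\qquad I_{4231,2143}=\langle x_{11},\,q\rangle,
\qquad\text{where } q=x_{11}-x_{12}x_{21}-x_{13}x_{31}.
\]
The inhomogeneous minor $q$ occurs in both ideals, but the second ideal is homogeneous.
\end{example}

Number the boxes of $D(v)$ by $1,\ldots,N=\ell(v)$, reading the rows from bottom to top and each row from left to right. Rename the variables $z_1,\ldots,z_N$ accordingly. If box $m$ is the $c$-th box from the left in row $i$, set $i_m=i+c-1$. Then $Q=(i_1,\ldots,i_N)$ is a reduced word for $v$. Fix $\omega\in\mathbb Z^N$ and give $z_m$ the degree $\omega_m$. The standard grading is $\omega=(1,\ldots,1)$.

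A \emph{window} is an interval $[k,l]\subseteq[1,N]$; we allow the empty windows $[k,k-1]$. Given windows $W\subseteq V$ and $y\in\mathfrak S_n$, shrink $V$ to $W$ by removing one endpoint at a time. When $m$ is removed on the left, replace $y$ by the shorter of $y$ and $s_{i_m}y$. When $m$ is removed on the right, replace $y$ by the shorter of $y$ and $ys_{i_m}$. The result $y^V_W$ does not depend on the order of the removals. Put $w_W=w^{[1,N]}_W$.

\begin{definition}
Let $W=[k,l]$ with $k<l$, and put $a=i_k$, $b=i_l$ and $u=w_{[k+1,l-1]}$. We call $W$ a \emph{lens} if $s_au=us_b>u$, and then we write $u_W^+=s_au$. The lens is \emph{elusive} if $w_W=u_W^+$.
\end{definition}

We keep this notation in the next two definitions.

\begin{definition}\label{def:balanced}
Start $n$ pipes at heights $1,\ldots,n$, numbered from the top, and put $y=u$. For $m=k+1,\ldots,l-1$ in turn, consider the two pipes at heights $i_m$ and $i_m+1$.
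\begin{itemize}
\item If $s_{i_m}y<y$, let them \emph{cross}, and replace $y$ by $s_{i_m}y$.
\item Otherwise let them \emph{touch}. Charge $\omega_m$ to the upper pipe and $-\omega_m$ to the lower pipe.
\end{itemize}
Let $c_j$ be the total charge of the pipe that starts at height $j$. The lens $W$ is \emph{balanced} if
\begin{equation}\label{eqn:balance}
c_{a+1}-c_a=\omega_k+\omega_l.
\end{equation}
\end{definition}

The pipes that start at heights $a,a+1$ end at heights $b,b+1$. Together with the letters at $k$ and $l$ they enclose a lens; see Figure~\ref{fig:lens}.

\begin{definition}
The \emph{neighbors} of the lens $W$ are the pairs
\[([k,l-1],u_W^+),\qquad([k+1,l],u_W^+),\qquad([k+1,l-1],\tilde u),\]
where $\tilde u$ runs over the covers of $u$ obtained by exchanging row $a$ with an earlier row, or row $a+1$ with a later row. We say that $W$ \emph{leads to} a lens $U$ if some neighbor $(V,y)$ of $W$ satisfies $U\subseteq V$ and $y^V_U=u_U^+$. A lens is \emph{active} if it can be reached from an elusive lens in zero or more such steps.
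\end{definition}

Which lenses are active does not depend on $\omega$.

\begin{theorem}\label{thm:main}
$I_{v,w}$ is homogeneous for the grading $\omega$ if and only if every active lens is balanced. Moreover, the number of elusive lenses plus the number of variables lying in $I_{v,w}$ is the codimension $\ell(w)$.
\end{theorem}

In particular, $I_{v,w}$ is standard homogeneous exactly when $c_{a+1}-c_a=2$ for each active lens, with all charges equal to $\pm1$.

\begin{example}
In Example~\ref{exa:quadric}, $Q=(3,2,1,2,3)$. For $w=1243$ the lens $[1,5]$ is elusive, with $u$ the identity. It is balanced in the standard grading, since $c_3=-2$ and $c_4=0$. Its neighbor $([2,4],s_2)$ makes the lens $[2,4]$ active. That lens has $c_2=-1$ and $c_3=0$, so it is not balanced. For $w=2143$ the only lens is $[1,5]$, and it is balanced.

Now let $v=53241$ and $w=32154$, so that $Q=(4,3,2,3,1,2,3,4)$. The lens $[1,8]$ is elusive, with $u=32145$. Figure~\ref{fig:lens} shows that $c_4=-3$ and $c_5=0$, so $I_{v,w}$ is not standard homogeneous. Indeed,
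\[I_{v,w}=\langle x_{11},\ x_{12},\ x_{21},\ x_{14}x_{41}-x_{13}x_{22}x_{31}\rangle.\]
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=-0.6]
\foreach \pos/\lett/\crs in {1/4/0,2/3/0,3/2/1,4/3/0,5/1/1,6/2/1,7/3/0,8/4/0}{
  \foreach \hh in {1,...,5}{
    \pgfmathtruncatemacro{\dd}{\hh-\lett}
    \ifnum\dd<0 \draw (\pos-1,\hh)--(\pos,\hh);\fi
    \ifnum\dd>1 \draw (\pos-1,\hh)--(\pos,\hh);\fi}
  \ifnum\crs=1
    \draw (\pos-1,\lett)--(\pos,\lett+1) (\pos-1,\lett+1)--(\pos,\lett);
  \else
    \draw[rounded corners] (\pos-1,\lett)--(\pos-0.5,\lett+0.5)--(\pos,\lett);
    \draw[rounded corners] (\pos-1,\lett+1)--(\pos-0.5,\lett+0.5)--(\pos,\lett+1);
  \fi
  \node at (\pos-0.5,5.9) {$z_{\pos}$};}
\foreach \hh in {1,...,5} \node at (-0.3,\hh) {$\hh$};
\end{tikzpicture}
\caption{The lens $[1,8]$ for $v=53241$ and $w=32154$. Its two end letters are drawn as touches and carry no charge.}
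\label{fig:lens}
\end{figure}

\begin{corollary}\label{cor:algorithm}
The set of gradings $\omega$ for which $I_{v,w}$ is homogeneous does not depend on $\Bbbk$. Linear equations defining this set can be computed from $(v,w)$ in time polynomial in $n$.
\end{corollary}

Many local properties of Schubert varieties are governed by interval pattern avoidance \cite{WY08}. That framework requires semicontinuity, which fails here. For $w=1324$, the chain $1324<3214<3412$ of values of $v$ gives the ideals
\[\langle x_{22}\rangle,\qquad\langle x_{11}-x_{12}x_{21}\rangle,\qquad\langle x_{11}x_{22}-x_{12}x_{21}\rangle.\]
Patterns do give the answer when one permutation is allowed to vary. The following statement shows that the two sufficient conditions recalled above are sharp.

\begin{proposition}\label{prop:patterns}
Given $v$, the ideal $I_{v,w}$ is standard homogeneous for all $w\leq v$ if and only if $v$ avoids $321$. Given $w$, it is standard homogeneous for all $v\geq w$ if and only if $w$ avoids $132$.
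\end{proposition}

Our proof of Theorem~\ref{thm:main} has some resemblance to the method by which S.~Gao--A.~Yong \cite{GY} found minimal generators for Schubert determinantal ideals. They discard the minors that are implied by smaller rank conditions. They test each remaining minor, which they call \emph{elusive}, at a point where just one of its terms survives. Here Lemma~\ref{lem:discard} discards windows. Their test point, a $0/1$ antidiagonal, need not lie on a Kazhdan--Lusztig variety; Lemma~\ref{lem:witness} isolates one term by taking a leading monomial. One term cannot certify that a whole equation is homogeneous. Proposition~\ref{prop:lens} passes the rest of that question to smaller lenses.

The ingredients of our proof have the following sources. Removing one letter of a reduced word at a time is the induction of \cite{Knutson,WY12}. The crossings in Definition~\ref{def:balanced} form a distinguished subword in the sense of V.~Deodhar \cite{Deodhar}, and Lemma~\ref{lem:witness} is a leading term version of the Chamber Ansatz of \cite{MR}. The covers $\tilde u$ are of the kind used in the transition formula of A.~Lascoux--M.-P.~Sch\"utzenberger \cite{LS}. The relation $s_au=us_b$ also singles out the mutations in \cite{GLSS}.

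\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
Extending the field does not affect homogeneity, so assume that $\Bbbk$ is algebraically closed.

We use two facts about permutations. The first is the lifting property: if $x\leq y$ then $\min(x,s_ax)\leq\min(y,s_ay)$ and $\max(x,s_ax)\leq\max(y,s_ay)$. For the second, note that $s_ax=xs_b$ means $\{x(a),x(a+1)\}=\{b,b+1\}$. If this fails, exchanging columns $b$ and $b+1$ does not change which of the $1$'s in rows $a$ and $a+1$ lies further left. Hence
\begin{equation}\label{eqn:commute}
s_ax=xs_b\quad\text{or}\quad \ell(s_axs_b)-\ell(xs_b)=\ell(s_ax)-\ell(x).
\end{equation}
In either case, a left removal and a right removal, in either order, produce the shortest of $x,s_ax,xs_b,s_axs_b$. This shows that $y^V_W$ is well defined.

Let $B$ and $B_-$ be the groups of invertible upper and lower triangular matrices. Put $X_y^\circ=B_-yB$. Its closure $X_y$ in $GL_n$ is the union of the $X^\circ_{y'}$ with $y'\geq y$. Let $\Delta^y_j$ be the minor with rows $1,\ldots,j$ and columns $y(1),\ldots,y(j)$, and put $\Delta_0^y=1$. It has no zeros on $X^\circ_y$. If $s_ay>y$, then $\Delta^y_a$ vanishes on $X^\circ_{s_ay}$.

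Let $E_a(z)$ be the identity matrix with the block $\left(\begin{smallmatrix}z&1\\1&0\end{smallmatrix}\right)$ substituted in rows and columns $a,a+1$. For a window $W=[k,l]$, let $\A^W$ be the affine space with coordinates $z_k,\ldots,z_l$, and put
\[Z_W=E_{i_k}(z_k)\cdots E_{i_l}(z_l),\qquad v_W=s_{i_k}\cdots s_{i_l}.\]
Let $\N(W,y)$ and $\N^\circ(W,y)$ be the subsets of $\A^W$ on which $Z_W$ lies in $X_y$ and in $X^\circ_y$, respectively. The first lemma collects standard facts.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(a)] $Z_{[1,N]}=Z^{(v)}$, and $I_{v,w}$ is the full ideal of $\N([1,N],w)$.
\item[(b)] $\N(W,y)$ is nonempty if and only if $y\leq v_W$. In that case it is normal and irreducible of dimension $|W|-\ell(y)$, the open set $\N^\circ(W,y)$ is dense, and every invertible regular function is constant.
\item[(c)] If $y\leq v_W$, the divisor of $\Delta_j^y(Z_W)$ on $\N(W,y)$ is the sum of the $\N(W,y')$, over the covers $y'$ of $y$ obtained by exchanging two rows $p\leq j<q$. Empty terms are omitted.
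\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be the last row of $D(v)$ that has a box. Its first box is $(i,v(i+1))$, and row $i+1$ of $Z^{(v)}$ is a unit vector. Hence $Z^{(v)}=E_i(z_1)Z^{(s_iv)}$, where the other variables of row $i$ have moved to row $i+1$. Induction gives $Z^{(v)}=Z_{[1,N]}$. Setting the variables to zero shows that $Q$ is a reduced word for $v$.

Every window therefore carries a reduced word, so $(z,b)\mapsto Z_W(z)b$ is an isomorphism from $\A^W\times B$ to $Bv_WB$. The Lie algebras of $B_-$ and $B$ span $\mathfrak{gl}_n$, so the product map
\[B_-\times\A^W\times B\longrightarrow GL_n\]
is smooth. The preimage of $X_y$ is $B_-\times\N(W,y)\times B$. We may thus pull back the following known facts. The variety $X_y$ is normal \cite{RR}. It has codimension $\ell(y)$, and its ideal is generated by the northwest minors of sizes $r_{i,j}(y)+1$ \cite{Fulton}. Finally, $\Delta^y_j$ is a $B_-\times B$ eigenfunction on $X_y$, and by Chevalley's formula its divisor is the sum of the $X_{y'}$ over the covers in (c) \cite[Section~1.4]{Brion}.

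Multiplying on both sides by diagonal matrices rescales each $z_m$ by the corresponding inversion root of $v_W$, and these roots are positive. So the ideal of $\N(W,y)$ is homogeneous for some positive grading. If $\N(W,y)$ is nonempty, it therefore contains the origin, where $Z_W=v_W$, and it is connected. Being normal, it is irreducible. Its coordinate ring is a positively graded domain, whose units are constant.
\end{proof}

Let $t\in\Bbbk^*$ act on each $\A^W$ by $z_m\mapsto t^{\omega_m}z_m$. Call a subset \emph{stable} if this action preserves it. By Lemma~\ref{lem:standard}(a), $I_{v,w}$ is homogeneous if and only if $\N([1,N],w)$ is stable. Stability passes to closures and intersections, and to images and preimages under coordinate projections. Since $\Bbbk^*$ is connected, it also passes from a closed set to its irreducible components. In particular:
\begin{itemize}
\item[$(*)$] A prime divisor of an irreducible variety is stable if it lies in a proper, closed, stable subset of that variety.
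\end{itemize}
If $|W|\leq1$, then $\N(W,y)$ is empty, the origin, or all of $\A^W$, so it is stable.

The matrices $E_a(z)$ are symmetric, and transposition carries $X_y$ to $X_{y^{-1}}$. So each statement below about the left end of a window has a mirror image about the right end. Throughout, $a=i_k$ and $b=i_l$ when $W=[k,l]$.

\begin{lemma}\label{lem:letter}
Let $W=[k,l]$ and $W'=[k+1,l]$, and let $\pi:\A^W\to\A^{W'}$ be the projection.
\begin{enumerate}
\item[(a)] If $s_ay>y$, then $\N(W,y)=\A^1\times\N(W',y)$.
\item[(b)] If $u=s_ay<y$, then $\pi$ maps $\N(W,y)$ into $\N(W',u)$, and the image misses $\N^\circ(W',y)$. The part of $\N(W,y)$ over $\N^\circ(W',u)$ is the graph of a regular function, defined by the equation $\Delta^u_a(Z_W)=0$.
\end{enumerate}
Consequently, for $U\subseteq V$, the projection of $\N(V,y)$ to $\A^U$ has closure $\N(U,y^V_U)$.
\end{lemma}

\begin{proof}
Let $g\in X^\circ_x$. The cosets $B_-g$ and $B_-E_a(z)g$, for $z\in\Bbbk$, form a projective line. One of its points lies in the cell of the longer of $x$ and $s_ax$. All the others lie in the cell of the shorter.

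If $s_ay>y$, the lifting property says that $x\geq y$ if and only if $s_ax\geq y$. This gives (a).

Suppose $u=s_ay<y$. If $x$ or $s_ax$ is at least $y$, then $x\geq u$. When $x=y$, the special point of the line is $B_-g$, so no $E_a(z)g$ lies in $X_y$. When $x=u$, we have $E_a(z)g\in X_y$ if and only if $\Delta^u_a(E_a(z)g)=0$. This equation is linear in $z$, with leading coefficient $\Delta^u_a(g)\neq0$. This gives (b). The last claim follows by removing one endpoint at a time.
\end{proof}

In particular $w_W\leq v_W$ for every window $W$. The next lemma discards the windows that are not elusive lenses.

\begin{lemma}\label{lem:discard}
Let $W=[k,l]$ with $k<l$, and suppose that $W$ is not an elusive lens. If $\N(U,w_U)$ is stable for $U=[k+1,l]$ and for $U=[k,l-1]$, then $\N(W,w_W)$ is stable.
\end{lemma}

\begin{proof}
Put $x=w_W$. If $s_ax>x$ or $xs_b>x$, apply Lemma~\ref{lem:letter}(a) or its mirror image. Otherwise $s_ax\neq xs_b$, since equality would make $W$ an elusive lens. By (\ref{eqn:commute}), $u=s_axs_b$ has length $\ell(x)-2$. The closed set
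\[Y=\bigl(\N([k,l-1],s_au)\times\A^1\bigr)\cap\bigl(\A^1\times\N([k+1,l],us_b)\bigr)\]
is stable by hypothesis, and it contains $\N(W,x)$.

By Lemma~\ref{lem:letter}(b), $Y$ projects into $\N([k+1,l-1],u)$. Over $\N^\circ([k+1,l-1],u)$, its two defining conditions determine $z_k$ and $z_l$. The part of $Y$ over this set is therefore open in $Y$, of dimension $|W|-2-\ell(u)=\dim\N(W,x)$. It meets $\N(W,x)$, because $\N(W,x)$ dominates $\N([k+1,l-1],u)$. So $\N(W,x)$ is an irreducible component of $Y$.
\end{proof}

\begin{lemma}\label{lem:divisor}
Let $W=[k,l]$ and $W'=[k+1,l]$. Suppose that $\N(W,x)$ is stable, that $x\lessdot y$ with $y\neq s_ax$, and that $\N(W,y)$ is not stable. Then $x^W_{W'}\lessdot y^W_{W'}$, and $\N(W',y^W_{W'})$ is not stable.
\end{lemma}

\begin{proof}
The set $\N(W,y)$ is nonempty, so it is a prime divisor of $\N(W,x)$.

Suppose $s_ax>x$. Then $s_ay>y$, since otherwise lifting gives $x\leq s_ay$ and hence $x=s_ay$. The claim follows from Lemma~\ref{lem:letter}(a).

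Suppose $s_ax<x$. The union of the fibers of $\pi$ that lie entirely in $\N(W,x)$ is closed and stable. It is a proper subset of $\N(W,x)$ by Lemma~\ref{lem:letter}(b). If $s_ay>y$, it contains $\N(W,y)$ by Lemma~\ref{lem:letter}(a), which contradicts $(*)$. So $s_ay<y$, and $s_ax\lessdot s_ay$ by lifting. Now
\[\N(W,x)\cap\pi^{-1}\N(W',s_ay)\]
is a proper closed subset of $\N(W,x)$ that contains $\N(W,y)$. By $(*)$ it is not stable, so neither is $\N(W',s_ay)$.
\end{proof}

For $u\in\mathfrak S_n$, an index $a$ and a matrix $g$, define a $2\times2$ matrix $\delta(g)=\delta^u_a(g)$ as follows. Its entry $\delta_{pq}$ is the minor of $g$ with rows $1,\ldots,a-1,a-1+p$ and columns $u(1),\ldots,u(a-1),u(a-1+q)$, in these orders. Then $\delta_{11}=\pm\Delta^u_a$ and $\delta_{12}=\pm\Delta_a^{s_au}$. Sylvester's identity and linearity in the last row give
\begin{equation}\label{eqn:sylvester}
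\det\delta=\pm\Delta^u_{a-1}\Delta^u_{a+1},\qquad
\delta(E_a(z)g)=\begin{pmatrix}z&1\\1&0\end{pmatrix}\delta(g).
\end{equation}

We next isolate a single term. Let $W=[k,l]$ be a lens, and put $W^\circ=[k+1,l-1]$ and $u=w_{W^\circ}$. For $k<m<l$, call $z_m$ \emph{free} if the pipes touch at $m$ in Definition~\ref{def:balanced}. For a nonzero rational function $h$ of the free variables, let $\LM(h)$ be the ratio of the lexicographically leading monomials of its numerator and denominator, where $z_{k+1}\succ z_{k+2}\succ\cdots$. This is the term that dominates at a point whose free coordinates are large, each much larger than the next.

\begin{lemma}\label{lem:witness}
The free variables are algebraically independent on $\N(W^\circ,u)$ and generate its function field. The function $h_j=\Delta^u_j(Z_{W^\circ})/\Delta^u_{j-1}(Z_{W^\circ})$ satisfies $\deg_\omega\LM(h_j)=c_j$.
\end{lemma}

\begin{proof}
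Build $W^\circ$ from the empty window by prepending $m=l-1,l-2,\ldots,k+1$. At the start the permutation is the identity and every $h_j$ is $1$. Consider the step that prepends $m$, and put $i=i_m$. For $j\neq i$, the minor $\Delta_j$ changes at most by a sign.

If the pipes touch at $m$, Lemma~\ref{lem:letter}(a) shows that $z_m$ is a new independent variable. The new $\Delta_i$ is $z_m$ times the old one, plus a function not involving $z_m$. So $\LM(h_i)$ is multiplied by $z_m$, and $\LM(h_{i+1})$ is divided by $z_m$.

If the pipes cross at $m$, Lemma~\ref{lem:letter}(b) shows that the function field does not change. Form $\delta$ using the old permutation and the index $i$, and evaluate it on the new matrix. Then $\delta_{11}=0$. Up to sign, $\delta_{21}$ is the old $\Delta_i$ and $\delta_{12}$ is the new one. By (\ref{eqn:sylvester}) their product is $\pm\Delta_{i-1}\Delta_{i+1}$. So $h_i$ and $h_{i+1}$ are exchanged, up to sign.

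These are the rules by which the charges accumulate along the pipes.
\end{proof}

A rational function $h$ on a stable variety is \emph{homogeneous of degree $e$} if $h(t\cdot z)=t^eh(z)$ for all $t$. The zero function has every degree. If $\N(W^\circ,u)$ is stable and $h\neq0$ is homogeneous of degree $e$, then comparing leading coefficients gives $e=\deg_\omega\LM(h)$.

\begin{proposition}\label{prop:lens}
Let $W$ be a lens. Then $\N(W,u_W^+)$ is stable if and only if $W$ is balanced and $\N(V,y)$ is stable for every neighbor $(V,y)$ of $W$.
\end{proposition}

\begin{proof}
Write $u^+=u_W^+$, $\mathcal H=\N(W,u^+)$, $\mathcal M=\N(W^\circ,u)$ and $\mathcal M^\circ=\N^\circ(W^\circ,u)$. Since $s_au=us_b>u$, we have $u(a)=b$ and $u(a+1)=b+1$. Put $g=Z_{W^\circ}$ and $\delta=\delta^u_a(g)$.

\smallskip
\noindent\emph{The equation of $\mathcal H$.} Over $\mathcal M^\circ$, the matrix $Z_W=E_a(z_k)\,g\,E_b(z_l)$ lies in $X^\circ_u\cup X^\circ_{u^+}$. So it lies in $X_{u^+}$ exactly when the minor $\Delta^u_a(Z_W)$ vanishes. Up to sign, this minor is
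\[z_kz_l\,\delta_{11}+z_k\,\delta_{12}+z_l\,\delta_{21}+\delta_{22}.\]
Divide by $\delta_{11}$ and use (\ref{eqn:sylvester}). We find that $\mathcal H$ is the closure of the family of smooth conics over $\mathcal M^\circ$ given by
\begin{equation}\label{eqn:conic}
(z_k-\phi)(z_l-\psi)=f,
\end{equation}
where
\[\phi=-\frac{\delta_{21}}{\delta_{11}},\qquad \psi=-\frac{\delta_{12}}{\delta_{11}},\qquad
f=\pm\frac{\Delta^u_{a-1}(g)\,\Delta^u_{a+1}(g)}{\Delta^u_a(g)^2}=\pm\frac{h_{a+1}}{h_a}.\]
The conic (\ref{eqn:conic}) determines $\phi$, $\psi$ and $f$. Hence $\mathcal H$ is stable if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $\mathcal M$ is stable, and $\phi$ and $\psi$ are homogeneous of degrees $\omega_k$ and $\omega_l$;
\item[(ii)] $f$ is homogeneous of degree $\omega_k+\omega_l$.
\end{enumerate}

\smallskip
\noindent\emph{Condition} (i). By Lemma~\ref{lem:letter}(b) and its mirror image, $\N([k,l-1],u^+)$ and $\N([k+1,l],u^+)$ are the closures of the graphs of $\phi$ and $\psi$. So (i) holds if and only if the varieties of the first two neighbors are stable. Assume this from now on.

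The image of $\N([k,l-1],u^+)$ in $\mathcal M$ is stable, contains $\mathcal M^\circ$, and misses $\N^\circ(W^\circ,u^+)$. Apply $(*)$ to the closure of its complement. It follows that $\N(W^\circ,u^+)$, which is empty or a prime divisor of $\mathcal M$, is stable.

\smallskip
\noindent\emph{The divisor of $f$.} Let $y$ be a cover of $u$ obtained by exchanging rows $p<q$, with $\N(W^\circ,y)$ nonempty. By Lemma~\ref{lem:standard}(c), the order of $f$ along $\N(W^\circ,y)$ is
\[[p\leq a-1<q]+[p\leq a+1<q]-2\,[p\leq a<q],\]
where a bracket is $1$ if its condition holds and $0$ otherwise. This order is $0$ if $\{p,q\}$ misses $\{a,a+1\}$. It is $1$ if $q=a$ or $p=a+1$, and it is $-2$ if $(p,q)=(a,a+1)$.

The remaining cases are $p<a<a+1=q$ and $p=a<a+1<q$. They do not occur. Indeed, $u(a)$ and $u(a+1)$ are consecutive integers, so in either case a row between $p$ and $q$ would have a value between $u(p)$ and $u(q)$, and $y$ would not cover $u$. Therefore
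\[\operatorname{div}(f)=\sum_{\tilde u}\N(W^\circ,\tilde u)-2\,\N(W^\circ,u^+),\]
where $(W^\circ,\tilde u)$ runs over the remaining neighbors of $W$.

\smallskip
\noindent\emph{Condition} (ii). If $f$ is homogeneous, then its zero divisor is stable, and so is each $\N(W^\circ,\tilde u)$. Conversely, suppose that each $\N(W^\circ,\tilde u)$ is stable. Then $f(t\cdot z)/f(z)$ has trivial divisor on the normal variety $\mathcal M$, so it is constant in $z$ by Lemma~\ref{lem:standard}(b). This constant is a character of $\Bbbk^*$, so $f$ is homogeneous.

Whenever $f$ is homogeneous, its degree is $c_{a+1}-c_a$ by Lemma~\ref{lem:witness}. Thus (ii) holds if and only if every $\N(W^\circ,\tilde u)$ is stable and (\ref{eqn:balance}) holds.
\end{proof}

We now prove the first statement of the theorem.

$(\Rightarrow)$: Suppose that $\N([1,N],w)$ is stable. By Lemma~\ref{lem:letter}, so is every $\N(W,w_W)$. In particular, $\N(W,u_W^+)$ is stable for every elusive lens $W$.

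Let $W$ be any lens with $\N(W,u^+_W)$ stable. By Proposition~\ref{prop:lens}, $W$ is balanced and the varieties of its neighbors are stable. If $W$ leads to $U$, then $\N(U,u_U^+)$ is the closure of a projection of one of these varieties, so it is stable too. Hence every active lens is balanced.

$(\Leftarrow)$: Suppose that every active lens is balanced. We prove two statements together, by induction on $|W|$:
\begin{enumerate}
\item[(A)] if $W$ is an active lens, then $\N(W,u_W^+)$ is stable;
\item[(B)] $\N(W,w_W)$ is stable.
\end{enumerate}
Both are clear if $|W|\leq1$. For a larger window, (B) follows from (A) if $W$ is an elusive lens, and from Lemma~\ref{lem:discard} otherwise.

To prove (A), it suffices by Proposition~\ref{prop:lens} to show that $\N(V,y)$ is stable for each neighbor $(V,y)$ of $W$. Put $u=w_{W^\circ}$. The permutation $w_W$ is $u$ or $u_W^+$, so $w_V=u$ for each of the three possible windows $V$. Thus $w_V\lessdot y$.

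Suppose that $\N(V,y)$ is not stable. Choose a minimal window $U=[p,q]\subseteq V$ such that $w_U\lessdot y^V_U$ and $\N(U,y^V_U)$ is not stable. Then $p<q$, and $\N(U,w_U)$ is stable by induction. By minimality, Lemma~\ref{lem:divisor} and its mirror image force
\[y^V_U=s_{i_p}w_U=w_Us_{i_q}.\]
It follows that $w_U=w_{[p+1,q-1]}$, and that $U$ is a lens with $u_U^+=y^V_U$. So $W$ leads to $U$, and $U$ is active. As $|U|<|W|$, the variety $\N(U,u_U^+)$ is stable by induction. This contradiction proves (A). Statement (B) for $W=[1,N]$ is what we had to show.

For the second statement of the theorem, define for $k\leq l$
\[\epsilon(k,l)=\ell(w_{[k,l]})-\ell(w_{[k+1,l]})-\ell(w_{[k,l-1]})+\ell(w_{[k+1,l-1]}),\]
where the last term is $0$ if $k=l$. Empty windows contribute $0$, so the sum of all the $\epsilon(k,l)$ telescopes to $\ell(w)$. If $k<l$, then (\ref{eqn:commute}) shows that $\epsilon(k,l)$ is $1$ when $[k,l]$ is an elusive lens and $0$ otherwise. Finally, $\epsilon(k,k)$ is $0$ or $1$. It is $1$ exactly when $\N([k,k],w_{[k,k]})$ is the origin, that is, when $z_k\in I_{v,w}$. \qed

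\subsection{Proof of Corollary~\ref{cor:algorithm}}
By Theorem~\ref{thm:main}, the set is defined by the equations (\ref{eqn:balance}) of the active lenses. These are linear in $\omega$ and do not involve $\Bbbk$. There are $O(N^2)$ windows, where $N\leq\binom n2$, and each lens has at most $n$ neighbors. Computing one permutation $y^V_U$, or one equation (\ref{eqn:balance}), takes at most $N$ adjacent transpositions. So the relation ``leads to'' can be tabulated in polynomial time, and a search in the resulting directed graph finds the active lenses. \qed

\subsection{Proof of Proposition~\ref{prop:patterns}}
$(\Leftarrow)$: We recall the known arguments. If $w$ avoids $132$, its rank conditions amount to the vanishing of certain entries, so $I_{v,w}$ is generated by variables.

If $v$ avoids $321$, no $1$ of $Z^{(v)}$ has a variable both in its row and in its column. Multiply each row that contains a variable by $t$, and multiply the column of the $1$ in that row by $t^{-1}$. This preserves all ranks, fixes the $1$'s, and multiplies every variable by $t$.

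$(\Rightarrow)$: Here a witness point in the style of \cite{GY} suffices. Given an occurrence of $321$ in $v$, rearrange its three values into the pattern $132$ to obtain $w$. Given an occurrence of $132$ in $w$, do the reverse to obtain $v$. In both cases, let $P_t$ be the matrix $v$ with the $3\times3$ submatrix of the occurrence replaced by
\[\begin{pmatrix}t&t&1\\ t&1&0\\ 1&0&0\end{pmatrix}.\]
The three entries $t$ occupy boxes of $D(v)$, so $P_t$ is the dilation of $P_1$ by $t$. The displayed matrix lies in $X^\circ_{132}$ if $t=1$, and in $X^\circ_{123}$ if $t\neq0,1$. The other rows and columns of $P_t$ form a fixed permutation matrix. Hence $P_1\in X_w^\circ$, which shows that $w\leq v$. For $t\neq0,1$, the matrix $P_t$ lies in $X^\circ_{w'}$ for some $w'<w$, so $P_t\notin X_w$. Therefore $I_{v,w}$ is not standard homogeneous. \qed

\end{document}
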